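\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\dd}{\,\mathrm d}

\title[Uniqueness of normalized ground states]{Uniqueness of normalized ground states for Kirchhoff and Schr\"odinger type equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove uniqueness at prescribed mass for the equation
\[
-M\Big(\int_{\R^N}|\nabla u|^2\dd x\Big)\Delta u=\lambda u+f(u)\quad\text{in }\R^N,\qquad \int_{\R^N}u^2\dd x=c^2,
\]
for a class of coefficients that contains $M(t)=a+bt$ with $a>0$, $b\ge0$. For $N=2,3$ we treat general coercive nonlinearities such that $sf'(s)/f(s)$ is strictly decreasing. For $N\ge4$ we treat $f(s)=s^{p-1}-s^{q-1}$, where $q$ may be Sobolev critical or supercritical. For every mass there is at most one positive solution with nonpositive energy, so the energy minimizer is unique. This proves the uniqueness conjecture of Lewin and Rota Nodari in all dimensions $N\ge2$ and for all exponents. The key step is a monotonicity theorem along the branch of positive solutions, which contains a conjecture of Killip, Oh, Pocovnicu and Vi\c san.
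\end{abstract}

\maketitle

\section{Introduction and results}

\subsection{Background}
Kirchhoff's model of a vibrating string lets the tension depend on the total elongation. Its stationary version leads to the nonlocal equation
\begin{equation}\label{K}
-M\Big(\int_{\R^N}|\nabla u|^2\dd x\Big)\Delta u=\lambda u+f(u)\quad\text{in }\R^N,
\end{equation}
which for $M\equiv1$ describes standing waves of the nonlinear Schr\"odinger equation. A normalized solution is a solution in
\[
S_c:=\{u\in H^1(\R^N):\|u\|_2=c\},
\]
the multiplier $\lambda\in\R$ being part of the unknown. Solutions will always be bounded, classical and in $H^1(\R^N)$, and $f$ is extended as an odd function. The energy and its infimum are
\[
I(u)=\frac12\widehat M(\|\nabla u\|_2^2)-\int_{\R^N}F(u)\dd x,\qquad I_c:=\inf_{S_c}I,
\]
where $\widehat M(t)=\int_0^tM$ and $F(s)=\int_0^sf$. We call a minimizer for $I_c$ a normalized ground state.

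The existence theory is well developed. For coercive Schr\"odinger problems, Jeanjean and Lu \cite{JL} found local minimizers and mountain pass solutions of positive energy besides the ground states. Zhang, Zhang and Zhong \cite{ZZZ}, whose paper is our starting point, obtained a similar picture for Kirchhoff equations with a focusing Sobolev critical term when $N\ge4$. A global branch approach was developed in \cite{JZZ} and carried over to \eqref{K} in \cite{ZZZZ}.

Uniqueness is much less understood. For a pure power, scaling makes the problem explicit \cite{ZZ,QZ}. For other nonlinearities, uniqueness at fixed $\lambda$ is classical under monotonicity conditions on the logarithmic derivative of the nonlinearity \cite{Kw,KZ,OS,ST}. This does not exclude two minimizers with the same mass and different multipliers. We refer to \cite{SZ} for recent results on sums of two powers.

The model coercive nonlinearity is
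\begin{equation}\label{dp}
f(s)=s^{p-1}-s^{q-1},\qquad 2<p<q<\infty.
\end{equation}
For \eqref{dp} and $M\equiv1$, Lewin and Rota Nodari \cite{LR} proved that the minimizer is unique for large masses, for masses near the existence threshold, and for all but finitely many masses. They conjectured that it is always unique. The cubic-quintic case was studied in \cite{KOPV} for $N=3$ and in \cite{CS} for $N=2$. Solutions of the cubic-quintic problems are announced in the preprints \cite{ZWZ,JWXZZ}, which we do not use.\footnote{In \cite{ZWZ} the minimum of the mass is placed at the frequency where $\mathfrak b=\|u_\omega\|_6^6/\|\nabla u_\omega\|_2^2$ equals $1/3$. This seems incompatible with the strict inequality $\cM'<\frac{3\mathfrak b-1}{2\omega}\cM$ of \cite{KOPV}, written in the notation introduced below.}

We prove the conjecture of \cite{LR}, together with its Kirchhoff analogue. In dimensions two and three we show more: the classical monotonicity condition for uniqueness at fixed frequency also gives uniqueness of ground states at fixed mass.

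\subsection{Main results}
The coefficient is assumed to satisfy:
\begin{itemize}
\item[$(M)$] $M\in C([0,\infty))\cap C^1((0,\infty))$ is positive, and $e(t):=tM'(t)/M(t)$ is nonnegative and nondecreasing.
\end{itemize}
Examples are $M(t)=a+\sum_ib_it^{\vartheta_i}$ with $a>0$, $b_i\ge0$, $\vartheta_i>0$. The hypotheses on $f$ are:
\begin{itemize}
\item[$(f_1)$] $f\in C^1([0,\infty))$, $f(0)=0$, and for some $\zeta\in(0,\infty]$ we have $f>0$ on $(0,\zeta)$ and $f\le0$ on $[\zeta,\infty)$.
\item[$(f_2)$] $sf'(s)/f(s)$ is strictly decreasing on $(0,\zeta)$, and its limit at $0$ lies in $(1,\infty)$.
\item[$(f_3)$] $\limsup_{s\to\infty}f(s)/s^{1+4/N}\le0$.
\end{itemize}
They hold for \eqref{dp}, and more generally for $s^{p-1}-\sum_ib_is^{q_i-1}$ with $b_i>0$ and $q_i>p>2$. They also hold for $s^3/(1+s^2)$, $s(1-e^{-s^2})$ and $-s^3\log s$.

\begin{theorem}\label{t1}
Let $N\in\{2,3\}$, assume $(M)$ and $(f_1)$-$(f_3)$, and let $c>0$.
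\begin{itemize}
\item[(i)] Up to translations, \eqref{K} has at most one positive solution $u\in S_c$ with $I(u)\le0$.
\item[(ii)] We have $-\infty<I_c\le0$, and $I_c$ is attained if $I_c<0$. Whenever $I_c$ is attained, the normalized ground state is unique up to translations and sign.
\end{itemize}
\end{theorem}

\begin{theorem}\label{t2}
Let $N\ge4$, assume $(M)$, and let $f$ be given by \eqref{dp}. If $N\ge5$ and $M$ is not constant, suppose also that $p\le2^*:=\frac{2N}{N-2}$. Then the conclusions of Theorem \ref{t1} hold for every $c>0$.
\end{theorem}

Both results come from a property of the local equation
\begin{equation}\label{S}
-\Delta u+\omega u=f(u)\quad\text{in }\R^N.
\end{equation}
For $0<\omega<\omega_*:=\sup_{s>0}2F(s)/s^2$ it has a unique positive radial solution $u_\omega$. Put
\[
\cM(\omega)=\|u_\omega\|_2^2,\qquad \cA(\omega)=\|\nabla u_\omega\|_2^2,\qquad \sigma(\omega)=\frac N2\,\frac{\omega\cM(\omega)}{\cA(\omega)}.
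\]

\begin{theorem}\label{t3}
Suppose that $N\in\{2,3\}$ and $(f_1)$-$(f_3)$ hold, or that $N\ge4$ and $f$ is given by \eqref{dp}. Then $\sigma'>0$ on $(0,\omega_*)$. Equivalently,
\begin{equation}\label{slope}
\omega\cM'(\omega)>(\sigma(\omega)-1)\,\cM(\omega).
\end{equation}
\end{theorem}

\begin{corollary}\label{cor}
Let $N\ge2$ and let $f$ be given by \eqref{dp}.
\begin{itemize}
\item[(i)] If $p\le2+\frac4N$, then $\cM'>0$ on $(0,\omega_*)$.
\item[(ii)] If $(N,p,q)=(3,4,6)$, then $\|u_\omega\|_6^6/\|\nabla u_\omega\|_2^2$ has a positive derivative on $(0,\omega_*)$.
\item[(iii)] Let $k_0,k_1,k_2>0$. Up to translations, dilations and multiplication by constants, the Euler--Lagrange equation of the Gagliardo--Nirenberg--H\"older quotient
\[
\|\nabla u\|_2^N\,\|u\|_2^{2k_0}\,\|u\|_q^{k_2}\,\|u\|_p^{-k_1}
\]
has at most one positive solution.
\end{itemize}
\end{corollary}

Part (i) is the first case of \cite[Conjecture 2]{LR}, and part (ii) settles \cite[Conjecture 2.6]{KOPV}.

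\begin{remark}
Strict monotonicity in $(f_2)$ cannot be weakened to monotonicity. Indeed, let $M\equiv1$ and $f(s)\le s^{1+4/N}$, with equality for $s\le1$. At the critical mass, all small solitons of the mass critical equation are then minimizers.
\end{remark}

\begin{remark}
We do not count the solutions of positive energy, so the remaining cases of \cite[Conjecture 2]{LR} are not treated here. We also do not treat general $f$ when $N\ge4$, or the focusing critical term of \cite{ZZZ}, which violates $(f_2)$.
\end{remark}

To prove Theorem \ref{t3}, we write $\sigma'$ as a negative multiple of the covariance of $f(u)/u$ with a solution $\Phi$ of the linearized equation. The difficulty is that $f(u)/u$ is not monotone in $|x|$. For $N=2,3$ we show that, where $\Phi$ increases, it is convex with respect to an explicit function whose covariance can be computed. For $N\ge4$ we show that $\Phi$ is concave with respect to $-ru'/u$, and we combine this with a lower bound for $\Phi'$. Comparison with $u$ and $ru'$ and the monotonicity of $-ru'/u$ are classical tools \cite{Kw,KZ,OS}. The rescaling that links \eqref{K} to \eqref{S} is due to Azzollini \cite{Az}.

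Section \ref{s2} reduces all the results to one integral inequality. This inequality is proved in Section \ref{s3} for $N=2,3$ and in Section \ref{s4} for $N\ge4$.

\medskip
\noindent{\bf Notations:}
\begin{itemize}
\item $\|\cdot\|_s$ is the norm of $L^s(\R^N)$, $r=|x|$, $j=\frac{N-2}2$ and $t_\pm=\max\{\pm t,0\}$.
\item $H(s)=f(s)/s$, $h(s)=H(s)-\omega$ and $h_1(s)=sH'(s)$. In formulas involving $r$, functions of $s$ are evaluated at $s=u(r)$, where $u=u_\omega$.
\item $L=-\Delta-h-h_1$ is the linearization of \eqref{S} at $u$.
\end{itemize}

\section{Some preliminaries}\label{s2}

In this section $N\ge2$ and $(f_1)$-$(f_3)$ hold.

\subsection{The branch of positive solutions}
By $(f_2)$, the ratio $h_1/H$ is strictly decreasing on $(0,\zeta)$, and $H,h_1=O(s^\delta)$ at $0$ for some $\delta>0$. Hence, for $0<\omega<\omega_*$, the set $\{h>0\}$ is an interval $(\beta_0,\beta)$ with $0<\beta_0<\beta\le\zeta$, and $h_1>0$ on $(0,\beta_0]$. Moreover,
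\begin{equation}\label{ratio}
\frac{h_1}h=\frac{h_1}H\cdot\frac H{H-\omega}\quad\text{is strictly decreasing in $s$ on }\{h>0,\ h_1>0\}.
\end{equation}

\begin{lemma}\label{branch}
For $\omega>0$, equation \eqref{S} has a positive solution if and only if $\omega<\omega_*$. Up to a translation it is unique and radial, with $u'<0$ for $r>0$ and $u(0)\in(\beta_0,\beta)$. The kernel of $L$ is spanned by the $\partial_{x_i}u$, and $\omega\mapsto u_\omega\in H^1\cap L^\infty$ is $C^1$. Furthermore,
\begin{equation}\label{ids}
\cA'=\frac N2\cM,\qquad \int_{\R^N}F(u)\dd x=\frac\omega2\cM+\frac jN\cA=\frac{\sigma+j}N\cA,
\end{equation}
and $\cA\cA''\le\frac N{N-2}(\cA')^2$ if $N\ge3$.
\end{lemma}

\begin{proof}
By the maximum principle, replacing $f$ with $f_+$ does not change the positive solutions. Existence is then given by \cite{BL,BGK}, and symmetry and monotonicity by \cite{LN}. The second formula in \eqref{ids} is the Pohozaev identity, which also excludes $\omega\ge\omega_*$.

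We use \cite[Theorem 1]{LR} in the following form. Let $g\in C^1([0,\beta])$ vanish at $0,\beta_0,\beta$, be negative on $(0,\beta_0)$ and positive on $(\beta_0,\beta)$, with $g'(0)<0<g'(\beta_0)$. Suppose that for each $\kappa>1$ the function $sg'-\kappa g$ has exactly one zero in $(0,\beta)$, which lies in $(\beta_0,\beta)$. Then $\Delta u+g(u)=0$ has at most one positive radial decaying solution with $u<\beta$, and this solution is nondegenerate.

For $g=sh$ we have $sg'-\kappa g=s(h_1-(\kappa-1)h)$, so the hypotheses follow from \eqref{ratio} when $\beta<\infty$. When $\beta=\infty$, we first multiply $f$ by $e^{-(s-B)_+^2}$, with $B$ larger than the solutions under consideration. The implicit function theorem gives the $C^1$ dependence.

The function $v=\partial_\omega u_\omega$ solves $Lv=-u$, while $L(ru')=2hu$. Thus
\[
\cA'=2\int huv=\int vL(ru')=-\int ruu'=\frac N2\cM.
\]
Finally, let $N\ge3$. The variational characterization in \cite{BL} and uniqueness show that $\frac jN\cA^{-1/j}$ is the supremum of $\int(\widetilde F(w)-\frac\omega2w^2)$ over $\|\nabla w\|_2=1$, where $\widetilde F(s)=\int_0^{|s|}f_+$. So $\cA^{-1/j}$ is convex in $\omega$, which is the last claim.
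\end{proof}

By \eqref{ids} we have $\sigma=\omega\cA'/\cA$, and therefore
\begin{equation}\label{logsigma}
\frac{\omega\sigma'}\sigma=1+\frac{\omega\cM'}\cM-\sigma.
\end{equation}
Since $\partial_{x_1}u\in\ker L$ changes sign, $L$ has a negative eigenvalue. In particular,
\begin{equation}\label{nosuper}
L\text{ has no positive weak supersolution on }\R^N.
\end{equation}

\subsection{The linearized equation}
Fix $\omega\in(0,\omega_*)$ and define
\[
\rho=r^{N-1}u^2,\qquad\psi=-\frac{u'}u,\qquad\theta=r\psi,\qquad K=\rho\theta',\qquad\Phi=\frac{\omega\,\partial_\omega u}u+\frac\theta2,\qquad\Lambda=\frac\cA\cM.
\]
Let $r_*\ge0$ be such that $h_1<0$ on $(0,r_*)$ and $h_1>0$ on $(r_*,\infty)$. For radial $\Psi$ we have $L(u\Psi)=-u\big((\rho\Psi')'/\rho+h_1\Psi\big)$. Hence
\begin{equation}\label{odes}
\psi'=\psi^2+h-\frac{N-1}r\psi,\qquad K'=\rho(2h-\theta h_1),\qquad(\rho\Phi')'=\rho(H-h_1\Phi).
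\end{equation}

As $r\to\infty$, we have $\rho\sim Ce^{-2\sqrt\omega r}$ and $\psi\to\sqrt\omega$. By comparison, $u\Phi$ and its derivative are $O(e^{-(\sqrt\omega-\varepsilon)r})$ for every $\varepsilon>0$. Integrating the last two equations of \eqref{odes} from infinity, we find that $\theta'\to\sqrt\omega$ and that $\Phi'$ decays exponentially. In particular, $\Phi$ is bounded. These facts justify the integrations by parts at infinity below.

\begin{lemma}\label{theta}
We have $\theta'>0$ on $(0,\infty)$.
\end{lemma}

\begin{proof}
On $(0,r_*)$ we have $h>0>h_1$, so $K'>0$ and $K>0$ there. Next, put $F_\omega=F-\frac\omega2s^2$ and
\[
\mathcal P=r^N(u'^2+2F_\omega)+(N-2)r^{N-1}uu'.
\]
Then $\mathcal P'=r^{N-1}\Pi(u)$, where $\Pi(0)=0$ and $\Pi'(s)=s(4h-(N-2)h_1)$. By \eqref{ratio}, $\Pi'$ is negative near $0$ and changes sign at most once on $(0,\beta)$. The same is then true of $\Pi$. Since $\mathcal P(0)=\mathcal P(\infty)=0$, we get $\mathcal P>0$. Finally, $K=\mathcal P+r^N(uf-2F)$, and $uf\ge2F$ for $r\ge r_*$ because $H$ is increasing on $(0,u(r))$.
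\end{proof}

\begin{lemma}\label{reduce}
We have $\int_0^\infty h\Phi\rho\dd r>0$. Moreover, $\sigma'(\omega)>0$ if and only if
\begin{equation}\label{goal}
\int_0^\infty(\Lambda-h)\Phi\rho\dd r>0.
\end{equation}
\end{lemma}

\begin{proof}
Since $hu=-\Delta u$ and $u\Phi=\omega\partial_\omega u-\frac12ru'$,
\[
2\int_{\R^N}\Phi u^2=\omega\cM'+\frac N2\cM,\qquad2\int_{\R^N}h\Phi u^2=\omega\cA'+j\cA>0.
\]
By \eqref{logsigma}, it follows that $\omega\sigma'/\sigma=\frac2\cA\int_{\R^N}(\Lambda-h)\Phi u^2$.
\end{proof}

\subsection{From monotonicity to uniqueness}

\begin{lemma}\label{unique}
Assume the hypotheses of Theorem \ref{t1} or of Theorem \ref{t2}. If $\sigma'>0$ on $(0,\omega_*)$, then conclusions {\rm(i)} and {\rm(ii)} of Theorem \ref{t1} hold.
\end{lemma}

\begin{proof}
{\bf Step 1:} a positive solution $w\in S_c$ of \eqref{K} with $I(w)\le0$ has $\lambda<0$.

Suppose that $\lambda\ge0$. Then $w$ is superharmonic near infinity, so $w\ge C|x|^{2-N}$ there with $C>0$. This contradicts $w\in L^2$ if $N\le4$. Let $N\ge5$ and $T=\|\nabla w\|_2^2$. The Nehari and Pohozaev identities read
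\[
\int wf(w)=M(T)T-\lambda c^2,\qquad\int F(w)=\frac{M(T)T}{2^*}-\frac\lambda2c^2.
\]
If $p\le2^*$, they contradict $sf<pF$. If $M$ is constant, the second one gives $I(w)=\frac1NMT+\frac\lambda2c^2>0$.

{\bf Step 2:} proof of (i).

Up to translations, the positive solutions with $\lambda=-\omega<0$ are the functions
\[
w(x)=u_\omega\big(x/\sqrt{M(T)}\big),\qquad\text{where }\cA(\omega)=T\,M(T)^{-j}.
\]
Here $T=\|\nabla w\|_2^2$, and $T$ determines $\omega$ because $\cA'>0$.

The admissible values of $T$ form an open interval. This is clear if $N=2$. If $N\ge3$, then $\log(TM^{-j})$ is concave in $\log T$ by $(M)$, so it suffices to check that $\cA\to\infty$ as $\omega\to\omega_*$. If $\omega_*=\infty$, this holds because $\omega\cA'/\cA=\sigma$ is positive and increasing. If $\omega_*<\infty$, it holds because \eqref{ids} gives $j\cA\le(\omega_*-\omega)\cA'$.

On this interval, the mass and energy of $w$ are
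\[
c^2=M^{N/2}\cM,\qquad I=\frac12\widehat M-\frac\omega2c^2-\frac jNMT=\frac12\widehat M-\frac{\sigma+j}NMT.
\]
Since $\mathrm d\log\cA=(1-je)\dd\log T$ and $\cA'=\frac N2\cM$, we obtain
\begin{equation}\label{dc}
\frac{\mathrm dI}{\mathrm dT}=-\frac\omega2\,\frac{\mathrm dc^2}{\mathrm dT},\qquad\frac{\mathrm d\log c^2}{\mathrm d\log T}=\frac N2e+(1-je)\frac{\cA\cA''}{(\cA')^2}.
\end{equation}
We claim that the last expression is positive wherever $I\le0$. If $je\ge1$, it is at least $\frac N{N-2}$ by Lemma \ref{branch}. Let $je<1$. By $(M)$,
\[
TM(T)=\int_0^T(1+e)M\le(1+e(T))\widehat M(T),
\]
so $I\le0$ implies $\sigma\ge\frac{1-je}{1+e}$. Also, $\sigma'>0$ means that $\cA\cA''/(\cA')^2>1-1/\sigma$. Hence the expression exceeds $\frac N2e+(1-je)-(1+e)=0$, as claimed.

By \eqref{dc}, $\mathrm dI/\mathrm dT<0$ wherever $I\le0$. Therefore $\{T:I\le0\}$ is an interval, and $c$ is strictly increasing on it. Together with Step 1, this proves (i).

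{\bf Step 3:} proof of (ii).

Let $\widetilde I_c\le I_c$ be the infimum of $I$ over the ball $\{\|w\|_2\le c\}$. Spreading out a bounded function shows that $I_c\le0$. By $(f_3)$, the bound $\widehat M(t)\ge M(0)t$ and the Gagliardo--Nirenberg inequality, $I$ is coercive and bounded below on the ball. Take a minimizing sequence of radially decreasing functions. The radial compact embedding applies to $F_+$, and Fatou's lemma applies to $F_-$. So $\widetilde I_c$ is attained.

Let $w\ne0$ attain $\widetilde I_c$. Then so does $|w|$. It is bounded, by truncation if $\zeta<\infty$ and by subcritical regularity otherwise. Hence $|w|$ is a positive solution of \eqref{K}, with $\lambda=0$ if $\|w\|_2<c$. By Step 1, $w\in S_c$. It follows that $I_c=\widetilde I_c$ in all cases, and that $I_c$ is attained if it is negative. Every minimizer has a constant sign, so (i) gives its uniqueness.
\end{proof}

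\section{The case $N=2,3$}\label{s3}

Throughout this section $N\in\{2,3\}$ and $(f_1)$-$(f_3)$ hold. Put
\[
\cN(r)=\int_0^r(h-\Lambda)\rho.
\]
Then $\cN(\infty)=0$, so the integral in \eqref{goal} equals $\int_0^\infty\cN\Phi'$. The function $h$ increases on $(0,r_*)$ and decreases afterwards. Hence there are radii $0\le R<R_1$, with $R_1>r_*$, such that
\begin{equation}\label{signs}
\begin{gathered}
\cN<0\text{ on }(0,R),\qquad\cN>0\text{ on }(R,\infty),\\
h>\Lambda\text{ on }(R,R_1),\qquad h<\Lambda\text{ on }(R_1,\infty).
\end{gathered}
\end{equation}

\subsection{A comparison function}
Define $\Phi_0$ on $(0,\infty)$, up to an additive constant, by
\[
\rho\Phi_0'=\int_r^\infty\rho h_1\psi.
\]
Differentiating the first equation of \eqref{odes} gives $(\rho\psi')'=\rho\psi\big(\frac{N-1}{r^2}-h_1\big)$. Therefore
\begin{equation}\label{phi0}
\rho(\Phi_0-\psi)'=(N-1)\int_r^\infty\frac{\rho\psi}{t^2}\dd t>0,\qquad b_0:=(\rho\Phi_0')(0+)=(N-1)\int_0^\infty\frac{\rho\psi}{r^2}\dd r>0.
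\end{equation}
The function $\rho\Phi_0'$ increases on $(0,r_*)$ and is positive on $[r_*,\infty)$. So $\Phi_0'>0$ everywhere.

The next lemma is the only place in the proof of \eqref{goal} where the dimension matters.

\begin{lemma}\label{cov0}
We have $\int_0^\infty\cN\Phi_0'\dd r>0$.
\end{lemma}

\begin{proof}
Let $\widetilde\psi=-\rho'/(2\rho)=\psi-\frac{N-1}{2r}$. Since $\frac{\mathrm d}{\mathrm dr}h=-h_1\psi$, two integrations by parts give
\[
\int_0^\infty\cN\widetilde\psi'=\frac12\int_0^\infty(h-\Lambda)\rho'=\frac12\int_0^\infty\rho h_1\psi=\frac{b_0}2.
\]
Moreover,
\[
(\rho\widetilde\psi')'=-\rho\Big(h_1\psi+\frac{(N-1)(3-N)}{2r^3}\Big).
\]
If $N=3$, then $\Phi_0'=\widetilde\psi'$ and we are done.

Let $N=2$. Then $\Phi_0'=\widetilde\psi'-E/(2r^2)$, where
\[
E(r)=\frac r{u(r)^2}\int_r^\infty\frac{u(t)^2}{t^2}\dd t=\int_1^\infty\frac{u(rt)^2}{u(r)^2}\,\frac{\mathrm dt}{t^2}.
\]
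By Lemma \ref{theta}, $E$ is positive and decreasing. By Fubini's theorem,
\[
b_0=\int_0^\infty\frac{u^2\theta}{r^2}=\int_0^\infty\frac{KE}{r^2}.
\]
Thus
\[
2\int_0^\infty\cN\Phi_0'=\int_0^\infty Y'E,\qquad Y(r):=\int_0^r\frac{K-\cN}{t^2}\dd t.
\]
Since $K=r^2u^2(\psi^2+h)$, differentiation verifies that
\[
Y(r)=\frac{\cN(r)}r+\int_0^r(u'^2+\Lambda u^2)\dd t.
\]
Also, $(\rho\psi)'=\rho(h-\psi^2)$ gives
\[
\cN(r)=\rho\psi+\int_0^r(\psi^2-\Lambda)\rho>-\Lambda r\int_0^ru^2\dd t.
\]
Hence $Y>0$, and an integration by parts yields $\int_0^\infty Y'E>0$.
\end{proof}

\subsection{A convexity property}
Let $\Psi$ be the solution of $(\rho\Psi')'=-\rho h_1\Psi$ on $(0,\infty)$ such that
\[
\Psi(\infty)=1,\qquad J_0:=\rho\Psi'=\int_r^\infty\rho h_1\Psi.
\]
It is obtained by Volterra iteration, since $h_1$ decays exponentially.

\begin{lemma}\label{J0}
We have $J_0>0$ on $(r_*,\infty)$, and $J_0(r_*+)>0$.
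\end{lemma}

\begin{proof}
By \eqref{odes},
\begin{equation}\label{wr}
K\Psi-\theta J_0=-2\int_r^\infty\rho h\Psi.
\end{equation}
Clearly $J_0>0$ for large $r$. Suppose that $J_0$ has a positive zero in $[r_*,\infty)$, and let $r_1$ be the largest one. Then $\Psi$ is strictly increasing on $(r_1,\infty)$ and $\int_{r_1}^\infty\rho h_1\Psi=0$. So $\Psi$ changes sign at some $r_2>r_1$.

The left side of \eqref{wr} is negative at $r_2$, which forces $h(r_2)>0$. Let $\kappa$ be the value of $h/h_1$ at $r_2$. By \eqref{ratio}, $(h-\kappa h_1)\Psi\le0$ on $(r_1,\infty)$. Hence
\[
0>K(r_1)\Psi(r_1)=-2\int_{r_1}^\infty\rho(h-\kappa h_1)\Psi\ge0,
\]
a contradiction.

It remains to consider the limit at $r_*$ when $r_*=0$. The function $u\Psi$ decays at infinity and solves $L(u\Psi)=0$ for $r>0$. By nondegeneracy it is singular at the origin, like the fundamental solution of the Laplacian. Thus $J_0(0+)\ne0$.
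\end{proof}

\begin{lemma}\label{convex}
Let $z\ge0$ and $\chi=\Phi-z\Phi_0$. If $\chi'(r_1)\ge0$ for some $r_1>0$, then $\chi'>0$ on $(r_1,\infty)$. Moreover, $\Phi'>0$ on $(0,\infty)$ if $r_*=0$.
\end{lemma}

\begin{proof}
The function $J=\rho\chi'$ satisfies
\begin{equation}\label{J}
J'=-\rho h_1(\chi+\varrho),\qquad\varrho:=z(\Phi_0-\psi)-\frac H{h_1},\qquad J(0+)=-zb_0\le0.
\end{equation}
By $(f_2)$ and \eqref{phi0}, $\varrho$ is strictly increasing on each of the intervals $(0,r_*)$ and $(r_*,\infty)$.

On $(r_*,\infty)$ we have $(J\Psi-J_0\chi)'=\varrho J_0'$. Integrating from infinity, we get
\[
J\Psi-J_0(\chi+\varrho)=\int_r^\infty J_0\dd\varrho>0.
\]
Consequently,
\begin{equation}\label{JJ}
\Big(\frac J{J_0}\Big)'=\frac{\rho h_1}{J_0^2}\big(J\Psi-J_0(\chi+\varrho)\big)>0\quad\text{on }(r_*,\infty).
\end{equation}
With Lemma \ref{J0}, this proves the first claim for $r_1\ge r_*$. It also proves the second claim, since $J(0+)=0$ when $z=0$.

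On $(0,r_*)$, the pair $(J,\chi+\varrho)$ satisfies the cooperative system
\[
J'=\rho|h_1|(\chi+\varrho),\qquad\mathrm d(\chi+\varrho)=\rho^{-1}J\dd r+\mathrm d\varrho.
\]
Let $r_1<r_*$ and $J(r_1)\ge0$. Suppose that $(\chi+\varrho)(r_1)<0$. As $r$ decreases from $r_1$, the function $J$ increases and $\chi+\varrho$ remains negative. This gives $J(0+)>0$, contrary to \eqref{J}. Hence $(\chi+\varrho)(r_1)\ge0$. Since $\varrho$ is strictly increasing, the system then yields $J>0$ on $(r_1,r_*]$. By \eqref{JJ}, $J>0$ on $(r_1,\infty)$.
\end{proof}

\subsection{Proof of Theorem \ref{t1} and of Theorem \ref{t3} for $N=2,3$}
By Lemmas \ref{reduce} and \ref{unique}, it suffices to prove \eqref{goal}. There are three cases.

{\bf Case 1:} $R=0$ and $\Phi'\ge0$ on $(0,\infty)$. Then $\Phi'>0$ by Lemma \ref{convex}, so $\int_0^\infty\cN\Phi'>0$.

{\bf Case 2:} $R>0$ and $\Phi'(R)\ge0$. Take $z=\Phi'(R)/\Phi_0'(R)$. By Lemma \ref{convex}, $\Phi'-z\Phi_0'$ is negative on $(0,R)$ and positive on $(R,\infty)$. By \eqref{signs} and Lemma \ref{cov0},
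\[
\int_0^\infty\cN\Phi'>z\int_0^\infty\cN\Phi_0'\ge0.
\]

{\bf Case 3:} neither of the above holds. By Lemma \ref{convex}, we have $r_*>0$ and $\Phi'<0$ on some interval $(0,r_1)$ with $r_1>R$. Since $h_1<0$ near $0$, the last equation of \eqref{odes} forces $\Phi(0)<0$. Since $L(-u\Phi)=f(u)>0$, property \eqref{nosuper} shows that $\Phi$ is not negative everywhere. Hence, by Lemma \ref{convex} again, there is $r_0>R$ such that $\Phi<0$ on $[0,r_0)$ and $\Phi$ is positive and strictly increasing on $(r_0,\infty)$. Moreover,
\begin{equation}\label{inner}
\int_0^R(\Lambda-h)\Phi\rho=\int_0^R\cN\Phi'\ge0.
\end{equation}

If $r_0\le R_1$, then $\cN(R)=0$ and \eqref{signs} give
\[
\int_R^\infty(\Lambda-h)\Phi\rho=\int_R^\infty(\Lambda-h)\big(\Phi-\Phi(R_1)\big)\rho>0,
\]
and \eqref{goal} follows.

If $r_0>R_1$, let $\ell<\Lambda$ be the value of $h$ at $r_0$. By \eqref{odes},
\[
\int_{r_0}^\infty\rho(\theta H-2h\Phi)=(K\Phi-\theta\rho\Phi')(r_0)\le0,
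\]
so $\ell>0$. We have $(\ell-h)\Phi\ge0$ on $(R,\infty)$, and $(\ell-h)\Phi\ge(\Lambda-h)\Phi$ on $(0,R)$. Using \eqref{inner} and Lemma \ref{reduce}, we obtain
\[
\ell\int_0^\infty\Phi\rho\ge\int_0^\infty h\Phi\rho>0.
\]
Since $0<\ell<\Lambda$, this implies \eqref{goal}. \hfill$\square$

\section{The case $N\ge4$}\label{s4}

Now $f$ is given by \eqref{dp}, so $\beta<\infty$. Put $m=p-2$, $n=q-2$, $D=s\frac{\mathrm d}{\mathrm ds}$ and $h_k=D^kH=m^ks^m-n^ks^n$. Then
\begin{equation}\label{alg}
h_1^2-Hh_2=(n-m)^2s^{m+n}>0,\qquad h_2^2-h_1h_3=mn(n-m)^2s^{m+n}>0.
\end{equation}
We also have
\begin{equation}\label{Gamma}
\Gamma:=h_1^2-hh_2>0\quad\text{on }(0,\beta].
\end{equation}
Indeed, if $h_2(s)\ge0$, this follows from \eqref{alg}. If $h_2(s)<0$ and $s\ge\beta_0$, it is immediate. If $h_2(s)<0$ and $s<\beta_0$, then $h,h_2,h_3<0<h_1$ on $[s,\beta_0)$. Thus $D\Gamma=h_1h_2-hh_3<0$ there, and $\Gamma(s)>\Gamma(\beta_0)>0$.

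\subsection{A concavity property}
Set $\alpha=\Phi(0)$ and $\alpha_*=\omega/h_1(\beta)<0$.

\begin{lemma}\label{concave}
On $(0,\infty)$ we have $\Phi'>0$, and $(\Phi-\alpha)/\theta$ is decreasing. Moreover, $\alpha>\alpha_*$.
\end{lemma}

\begin{proof}
For $\epsilon\in\{0,1\}$, let $\Xi$ be a solution of $(\rho\Xi')'=\rho(\epsilon H-h_1\Xi)$ that is regular at $0$. Define $Q=\Xi'/\theta'$, $P=\Xi-\theta Q$, and
\[
W=h_1P+2hQ-\epsilon H,\qquad V=h_2P+h_1(2Q-\epsilon),\qquad U=h_3P+h_2(2Q-\epsilon).
\]
These are smooth even functions of $r$, since $\theta''(0)>0$. From \eqref{odes} we get
\begin{equation}\label{sys}
Q'=-\frac W{\theta'},\quad P'=\frac{\theta W}{\theta'},\quad(KW)'=-\psi KV,\quad V'=\frac{\theta h_2-2h_1}{\theta'}W-\psi U.
\end{equation}
In particular, $W=-\frac{V(0)}{N+2}\theta+O(r^4)$ near $0$. Direct computation gives
\begin{equation}\label{rel}
\begin{gathered}
hV-h_1W=\epsilon\omega h_1-\Gamma P,\qquad h_1V-h_2W=2\Gamma Q-\epsilon(h_1^2-Hh_2),\\
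U=(m+n)V-mn(W+2\omega Q).
\end{gathered}
\end{equation}
The index $0$ will refer to the solution $\Xi_0$ with $\epsilon=0$ and $\Xi_0(0)=1$. The index $1$ will refer to $\Phi$, for which $\epsilon=1$.

{\bf Step 1:} $W_0>0$ on $(0,\infty)$, and $\liminf_{r\to\infty}W_0>0$.

By \eqref{rel}, $V_0(0)<0$, so $W_0>0$ near $0$. Suppose that $r_1>0$ is the first zero of $W_0$. On $[0,r_1]$ we have $P_0\ge1$, and $Q_0$ is decreasing. At $r_1$ we have $V_0\ge0$ and $hV_0=-\Gamma P_0<0$. Hence $h<0<h_1$ on $[r_1,\infty)$, and $W_0(r_1)=0$ gives $Q_0(r_1)>0$.

Replace $\Xi_0$ on $[r_1,\infty)$ by $P_0(r_1)+Q_0(r_1)\theta$. This produces a positive $C^1$ function $\overline\Xi$ such that
\[
L(u\overline\Xi)=-uh_1\Big(P_0(r_1)+2Q_0(r_1)\frac h{h_1}\Big)\ge0\quad\text{for }r>r_1.
\]
Here we used that the bracket vanishes at $r_1$ and that $D(h/h_1)=\Gamma/h_1^2>0$. This contradicts \eqref{nosuper}, so $W_0>0$.

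Thus $P_0\ge1$ and $Q_0$ is decreasing on $(0,\infty)$. By \eqref{nosuper} again, $Q_0$ becomes negative. The claim at infinity follows from the definition of $W_0$.

{\bf Step 2:} $W_1>0$ on $(0,\infty)$, and $V_1(0)<0$.

The ratio $W_1/W_0$ extends continuously to $r=0$, with value $V_1(0)/V_0(0)$, and it tends to $0$ at infinity. If the claim fails, the ratio attains a minimum $\tau\le0$ at some $r_1\ge0$. For $\Xi=\Phi-\tau\Xi_0$ and $\epsilon=1$, we then have $W\ge0$ and $W(r_1)=V(r_1)=0$.

By \eqref{rel}, \eqref{alg} and \eqref{Gamma}, we get $Q(r_1)>0$ and $U(r_1)<0$. The last equation of \eqref{sys} shows that $V>0$ just to the right of $r_1$; if $r_1=0$, we use here that $W=O(r^4)$. The third equation of \eqref{sys} then gives $W<0$ there, a contradiction.

{\bf Step 3:} conclusion.

By Step 2, $Q_1$ decreases strictly to $0$, so $\Phi'>0$. Also $P_1>\alpha$ for $r>0$, so
\[
\Big(\frac{\Phi-\alpha}\theta\Big)'=-\frac{\theta'(P_1-\alpha)}{\theta^2}<0.
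\]
The first identity of \eqref{rel} at $r=0$ gives $\alpha>\omega h_1/\Gamma$, evaluated at $s=u(0)$. If $h_1(u(0))\ge0$, then $\alpha>0>\alpha_*$. Otherwise $\Gamma/h_1$ is negative on $[u(0),\beta]$. It is increasing there, because $D(\Gamma/h_1)=h(h_2^2-h_1h_3)/h_1^2$. Its value at $\beta$ is $h_1(\beta)$, so again $\alpha>\alpha_*$.
\end{proof}

\subsection{A lower bound for $\Phi'$}
Put $y=-u'/r$ and $\eta=y/u=\theta/r^2$. Both are smooth and positive on $[0,\infty)$, and $ry'=hu-Ny$. For $\tau\in\R$, let
\[
g_\tau(s)=s(H-\tau h_1),\qquad G_\tau(s)=\int_0^sg_\tau=\frac{1-m\tau}ps^p-\frac{1-n\tau}qs^q.
\]
We write $g_*$ and $G_*$ when $\tau=\alpha_*$. Since $g_*(\beta)=0$, both are positive on $(0,\beta)$. The quotient $G_\tau/G_*$ is a M\"obius function of $s^{q-p}$, whose derivative has the sign of $\tau-\alpha_*$. Hence, for $0<s<\beta$,
\begin{equation}\label{mob}
\frac{g_\tau}{G_\tau}\ge\frac{g_*}{G_*}>0\qquad\text{if }\tau\ge\alpha_*\text{ and }G_\tau(s)>0.
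\end{equation}

\begin{lemma}\label{barrier}
The function $E=y^2/G_*(u)$ is nondecreasing in $r$.
\end{lemma}

\begin{proof}
Write $s=\beta e^{-t}$ with $t>0$, and let a dot denote $\mathrm d/\mathrm dt$. Put $\delta=n-m$ and $k=e^{-mt}-e^{-nt}$. After multiplying $G_*$ by a positive constant, we may assume that $g_*=sk$. Then
\[
\gamma:=\frac{sg_*}{2G_*}=\frac p2\cdot\frac{1-e^{-\delta t}}{1-\frac pqe^{-\delta t}},\qquad\frac{\dot\gamma}\gamma=\delta\sum_{i\ge1}\Big(1-\frac{p^i}{q^i}\Big)e^{-i\delta t},\qquad\frac{\dot k}k=2-2\gamma+\frac{\dot\gamma}\gamma.
\]
Let $X=rE'/(2E)=h/\eta-N+\gamma\theta$. We have $r\frac{\mathrm dt}{\mathrm dr}=\theta$ and $r\eta'/\eta=X+(1-\gamma)\theta$. Differentiating $X$ and substituting $\gamma\theta=X+N-h/\eta$, we find
\begin{equation}\label{X}
rX'=\Big(\theta+\theta\frac{\dot\gamma}\gamma-\frac h\eta\Big)X+\theta\Big(A-\frac B{\sqrt E}\Big),
\end{equation}
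where
\[
A=N-(N-2)\gamma+N\frac{\dot\gamma}\gamma,\qquad B=-\sqrt{2\gamma k}\,\frac{\mathrm d}{\mathrm dt}\Big(\frac hk\Big).
\]
Since $\gamma$ is increasing and $\dot\gamma/\gamma$ is decreasing, $A$ is strictly decreasing in $t$.

From $h(\beta)=0$ we get $h/k=\beta^n-\omega\xi$, where
\[
\xi=\frac{e^{mt}-1}t\cdot\frac t{1-e^{-\delta t}},\qquad k\dot\xi=m-\delta\,\frac{1-e^{-mt}}{e^{\delta t}-1}.
\]
The function $\xi$ is a product of positive, increasing, convex functions. So $\dot\xi$ is positive and increasing. The function $k\dot\xi$ is increasing as well, since $(1-e^{-mt})/t$ decreases and $(e^{\delta t}-1)/t$ increases. Therefore $B=\omega(2\gamma\cdot k\dot\xi\cdot\dot\xi)^{1/2}$ is positive and increasing in $t$.

Suppose that $X<0$ on a maximal interval $(r_1,r_2)$. Since $X(0)=0$ and $E\to\infty$ at infinity, we have $r_2<\infty$ and $X(r_1)=X(r_2)=0$. On this interval $E$ decreases, so $A-B/\sqrt E$ is strictly decreasing. It is nonnegative at $r_2$, because $X'(r_2)\ge0$. Thus the last term of \eqref{X} is positive on $(r_1,r_2)$. Integrating \eqref{X} from $r_1$ now gives $X>0$, a contradiction. (If $r_1=0$, the integrating factor behaves like $r^N$, since $h/\eta=N+O(r^2)$.)
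\end{proof}

\begin{lemma}\label{lower}
We have $\eta\Phi'\ge(\Phi-\alpha)(\eta')_+$ on $(0,\infty)$.
\end{lemma}

\begin{proof}
The set $\Omega=\{r>0:\eta'>0\}$ is bounded, since $r\eta'/\eta\to-1$ at infinity. We must show that $\Theta:=\Phi-\eta\Phi'/\eta'\le\alpha$ on $\Omega$. By Lemma \ref{concave}, $\Theta<\Phi$, and $\Theta\to-\infty$ at every positive boundary point of $\Omega$. If the claim fails, $\Theta$ therefore attains a maximum $\tau>\alpha$ at some $r_0\in\Omega$.

Let $Z=(\Phi-\tau)/\eta$. Then $Z(r_0)>0$, and $\eta^2Z'=(\tau-\Theta)\eta'\ge0$ on $\Omega$. In particular, $Z'(r_0)=Z''(r_0)=0$. Also $Z'>0$ on $(r_0,\infty)\setminus\Omega$, because $\Phi>\tau$ there.

We have $L(yZ)=-g_\tau(u)$ and $Ly=2y'/r$. Hence
\begin{equation}\label{Z}
(r^{N-1}y^2Z')'=r^{N-1}y\Big(\frac2ry'Z+g_\tau\Big),
\end{equation}
which implies
\[
\big(ry^2Z'-y^2Z+G_\tau(u)\big)'=-(N-1)y^2Z'.
\]
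Integrate this over $(r_0,\infty)$, and evaluate \eqref{Z} at $r_0$. We find that
\[
G_\tau>y^2Z>0,\qquad g_\tau=-\frac2ry'Z\qquad\text{at }r_0.
\]
Since $\tau>\alpha>\alpha_*$, inequality \eqref{mob} gives $g_\tau>0$ and
\[
\frac{g_*}{G_*}\le\frac{g_\tau}{G_\tau}<\frac{g_\tau}{y^2Z}=-\frac{2y'}{ry^2}\qquad\text{at }r_0.
\]
This says that $E'(r_0)<0$, contrary to Lemma \ref{barrier}.
\end{proof}

\subsection{Proof of Theorem \ref{t2} and of Theorem \ref{t3} for $N\ge4$}
Again it suffices to prove \eqref{goal}. Let $\mathrm d\mu=\rho\dd r/\int_0^\infty\rho$ and $\mathrm d\nu=\frac2N\theta\dd\mu$. Integrating $(r\rho\phi)'$ gives
\begin{equation}\label{munu}
\int\phi\dd\nu=\int\phi\dd\mu+\frac1N\int r\phi'\dd\mu.
\end{equation}
In particular, $\nu$ is a probability measure. Let $\varphi=\Phi-\alpha$. Testing \eqref{S} with $u$ and with $\varphi u$, we obtain
\[
\Lambda=\frac N2\int\eta\dd\nu,\qquad\int h\varphi\dd\mu=\frac N2\int\varphi\eta\dd\nu-\int r\varphi'\eta\dd\mu.
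\]
Thus \eqref{goal} is equivalent to
\begin{equation}\label{goal2}
\int\varphi\eta\dd\nu-\int\varphi\dd\mu\int\eta\dd\nu<\frac2N\int r\varphi'\eta\dd\mu.
\end{equation}
Write $\eta=\eta_1-\eta_2$, where $\eta_1=\eta(0)+\int_0^r(\eta')_+$ and $\eta_2=\int_0^r(\eta')_-$. Both functions are bounded and nondecreasing, and $\eta_2\not\equiv0$.

Since $\varphi/\theta$ is decreasing, Chebyshev's inequality for $\nu$ gives $\int\varphi\eta_1\dd\mu\le\int\varphi\dd\mu\int\eta_1\dd\nu$. By \eqref{munu},
\begin{equation}\label{e1}
\int\varphi\eta_1\dd\nu-\int\varphi\dd\mu\int\eta_1\dd\nu\le\frac1N\int r(\varphi\eta_1)'\dd\mu.
\end{equation}
We claim that
\begin{equation}\label{e2}
\int\varphi\eta_2\dd\nu-\int\varphi\dd\mu\int\eta_2\dd\nu>\frac1N\int r\varphi'\eta_2\dd\mu.
\end{equation}
Let $\bar\mu(r)=\mu((r,\infty))$ and $\bar\nu(r)=\nu((r,\infty))$, so that $\frac rN\dd\mu=(\bar\nu-\bar\mu)\dd r$. By Fubini's theorem, the difference of the two sides of \eqref{e2} is
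\[
\iint_{r>t}\varphi'(r)\eta_2'(t)\,\bar\mu(r)\big(1-\bar\nu(t)\big)\dd r\dd t+\iint_{r<t}\varphi'(r)\eta_2'(t)\,\bar\nu(t)\big(1-\bar\mu(r)\big)\dd r\dd t.
\]
This is positive because $\varphi'>0$, which proves the claim.

Subtract \eqref{e2} from \eqref{e1}. The left side of \eqref{goal2} is then strictly smaller than
\[
\frac1N\int r\big(\varphi(\eta')_++\varphi'\eta\big)\dd\mu\le\frac2N\int r\varphi'\eta\dd\mu,
\]
where the last inequality is Lemma \ref{lower}. This proves \eqref{goal2}. \hfill$\square$

\subsection{Proof of Corollary \ref{cor}}
Theorem \ref{t3} now holds for \eqref{dp} in every dimension $N\ge2$.

(i) We have $sf<(2+\frac4N)F$. Insert this into $\cA+\omega\cM=\int uf(u)$ and use \eqref{ids}. This gives $\sigma>1$, so $\cM'>0$ by \eqref{slope}.

(ii) The same two identities show that $\|u_\omega\|_6^6/\|\nabla u_\omega\|_2^2=2\sigma-1$.

(iii) A positive solution $w$ of the Euler--Lagrange equation satisfies
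\[
-\Delta w+\frac{2k_0\|\nabla w\|_2^2}{N\|w\|_2^2}\,w=C_1w^{p-1}-C_2w^{q-1}
\]
with $C_1,C_2>0$. After a dilation and multiplication by a constant, we may assume that $C_1=C_2=1$. Then $w$ is a translate of some $u_\omega$ with $\sigma(\omega)=k_0$. This condition determines $\omega$ by Theorem \ref{t3}. \hfill$\square$

\end{document}
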